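\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sn}{\mathcal{S}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dash}{\mbox{-}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the Baxter--Pudwell theorem\\ on enumeration schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baxter and Pudwell proved that any finite set of consecutive patterns and
patterns of the form $\sigma_1\dotsm\sigma_{t-1}\dash\sigma_t$ has a finite
enumeration scheme in which only the first letter is ever deleted. We deduce
this theorem, with its bounds on depth and gap norm, from one observation: for
a long enough prefix, a forbidden copy through the first letter supplies its
own gap vector. No schemes for individual patterns need to be built or merged.
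The argument also applies to patterns with longer dashed tails, provided that
every ordering of the tail is forbidden.
\end{abstract}

\section{Introduction}

An enumeration scheme is a system of recurrences which counts pattern-avoiding
permutations by sorting them according to their first few letters. Schemes are
usually found by a computer search, and the search may fail. This note gives a
short proof of a theorem which guarantees a finite scheme in advance.

Write $\Sn_n$ for the set of permutations of $[n]=\{1,\dotsc,n\}$. The
\emph{reduction} $\red(w)$ of a word with distinct letters is the permutation
whose letters are in the same relative order, so that $\red(627)=213$. We write
$u\sim w$ when $\red(u)=\red(w)$.

A \emph{vincular pattern} consists of a permutation $\sigma\in\Sn_t$, $t\geq1$,
and a set $X\subseteq[t-1]$. A \emph{copy} of $(\sigma,X)$ in a permutation
$\pi$ is a subsequence $\pi_{i_1}\dotsm\pi_{i_t}\sim\sigma$ with
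$i_{j+1}=i_j+1$ for all $j\in X$. The pattern is displayed with a dash wherever
adjacency is not required. Thus $351$ is a copy of $23\dash1$ in $35412$, while
$341$ is not. The letters before the first dash, or all the letters if there is
no dash, form the \emph{first block}. The pattern is \emph{consecutive} if
$X=[t-1]$, and \emph{quasi-consecutive} if $t\geq2$ and $X=[t-2]$. Given a set
$B$ of patterns, we call copies of its members \emph{forbidden}, and a
permutation \emph{avoids} $B$ if it has no forbidden copy.

Vincular patterns are due to Babson and Steingr\'{\i}msson \cite{BS}. Zeilberger
devised enumeration schemes in \cite{Z}, Vatter added gap vectors in \cite{V},
and Baxter and Pudwell carried the method over to vincular patterns in
\cite{BP}. Their Theorem~15 says that a finite set of consecutive and
quasi-consecutive patterns has a finite scheme in which every reversibly
deletable set is $\emptyset$ or $\{1\}$. Their proof builds a scheme for a
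single pattern of each shape and then merges these schemes, using six lemmas
and two propositions along the way.

The proof below keeps two ideas from \cite{BP}: deleting the first letter
creates no adjacency, and any letter in the right gap completes a
quasi-consecutive pattern (their Lemma~11; see also their Theorem~4). What
changes is the direction of the argument. Instead of comparing each prefix with
each pattern, we start from a copy which obstructs the deletion and read a gap
vector off it. This treats all of $B$ at once. The device of retaining only a
prefix and one copy goes back to Vatter \cite[Proposition~6.2]{V}, who used it,
in the inverse setting, to test deletability for classical patterns; see also
Biers-Ariel \cite{BA}. For consecutive patterns, recurrences on a window of
fixed length appear in work of Baxter, Nakamura, and Zeilberger \cite{BNZ}. In a
study of permutation statistics, Baxter \cite[Section~3.2]{B} showed for both
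shapes that the number of copies lost in a deletion depends only on $n$ and a
long enough prefix. None of these results is assumed here.

Section~\ref{sec:overview} recalls the definition of a scheme.
Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:apps} makes the
scheme explicit and extends it to longer tails, and Section~\ref{sec:end} shows
a limit of the method.

\section{An Overview of Enumeration Schemes}\label{sec:overview}

We follow the notation of \cite{BP}. Let $w$ be a word of $k$ distinct letters
from $[n]$, and let $p=\red(w)$. A permutation which begins with $w$ has
\emph{prefix} $w$ and \emph{prefix pattern} $p$. The $B$-avoiding permutations
in $\Sn_n$ with prefix $w$ form the set $\Sn_n(B)[p;w]$.

\subsection{Gap Vectors}

Let $c_1<\dotsb<c_k$ be the letters of $w$, and put $c_0=0$ and $c_{k+1}=n+1$.
For $i\in[k+1]$, the $i$th \emph{gap} of $w$ is the set of integers strictly
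between $c_{i-1}$ and $c_i$. The \emph{spacing vector} $\vec g(n,w)$ lists the
sizes of the gaps. In any permutation of $[n]$ with prefix $w$, the letters
after $w$ are exactly the letters in the gaps. Since $w_j=c_{p_j}$,
\begin{equation}\label{eq:gap}
 \text{a letter in the $i$th gap exceeds $w_j$ if and only if $i>p_j$.}
\end{equation}

Vectors are compared componentwise, the \emph{norm} of a vector is the sum of
its components, and $\vec e_i$ is the $i$th unit vector.

\begin{definition}
A vector $\vec v\in\mathbb{N}^{k+1}$ is a \emph{gap vector} for $p\in\Sn_k$ if
$\Sn_n(B)[p;w]=\emptyset$ for all $n$ and all $w\sim p$ with
$\vec g(n,w)\geq\vec v$. Such a $w$ \emph{satisfies the criterion} for $\vec v$.
\end{definition}

\subsection{Reversible Deletions}

A general scheme may delete several letters of a prefix, but we need only the
first. Let $d_1$ remove the first letter of a word and lower each larger letter
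by $1$. For nonempty $w$ this gives a bijection
\begin{equation}\label{eq:d1}
 d_1\colon \Sn_n(\emptyset)[p;w]\longrightarrow
 \Sn_{n-1}(\emptyset)[d_1(p);d_1(w)],
\end{equation}
whose inverse raises each letter $\geq w_1$ by $1$ and puts $w_1$ in front.

\begin{definition}
Let $G$ be a set of gap vectors for a nonempty permutation $p$. The set $\{1\}$
is \emph{reversibly deletable} for $p$, given $G$, if \eqref{eq:d1} restricts to
a bijection
\[
 \Sn_n(B)[p;w]\longrightarrow\Sn_{n-1}(B)[d_1(p);d_1(w)]
\]
whenever $w$ satisfies the criterion for no vector of $G$. The empty set is
reversibly deletable for every prefix pattern.
\end{definition}

\subsection{Definition of a Scheme}

The \emph{children} of $p\in\Sn_k$ are the members of $\Sn_{k+1}$ with prefix
pattern $p$, and $\epsilon$ is the empty permutation.

\begin{definition}\label{def:scheme}
An \emph{enumeration scheme} for $B$ with deletable sets $\emptyset$ and $\{1\}$
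is a set $E$ of triples $(p,G_p,R_p)$, where $G_p$ is a finite set of gap
vectors for $p$ and $R_p\in\{\emptyset,\{1\}\}$ is reversibly deletable for $p$
given $G_p$, such that:
\begin{enumerate}
 \item[(a)] $(\epsilon,\emptyset,\emptyset)\in E$;
 \item[(b)] if $R_p=\emptyset$ and $\vec0\notin G_p$, then every child of $p$
 has a triple in $E$;
 \item[(c)] if $R_p=\{1\}$, then $d_1(p)$ has a triple in $E$.
\end{enumerate}
Its \emph{depth} is the greatest length of a prefix pattern in $E$.
\end{definition}

One may also require each $G_p$ with $p\neq\epsilon$ to be a basis for
\emph{all} gap vectors for $p$. This costs nothing. Replace $G_p$ by the set of
minimal gap vectors, which is finite because $\mathbb{N}^{k+1}$ has no infinite
antichain (Dickson's lemma). A word which satisfied a criterion still satisfies
one, so $E$ remains a scheme.

\section{Guaranteed Success}\label{sec:proof}

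In this section $B$ is a finite set of consecutive and quasi-consecutive
patterns, and $m$ is the greatest length of a first block in $B$. If $B$ is
empty, take $m=1$.

\begin{lemma}\label{lem:copy}
Let $\pi\in\Sn_n$ have a prefix $w$ of length $m$. If $\pi_1$ lies in a
forbidden copy, then $w$ satisfies the criterion for a gap vector of norm at
most $1$.
\end{lemma}

\begin{proof}
If the copy lies inside $w$, then every permutation with the same prefix pattern
has a forbidden copy in the same positions, so $\vec0$ is a gap vector.

Otherwise, since its first block does lie inside $w$, the copy is
$w_1\dotsm w_{t-1}x$, where $x$ is the letter after the dash and belongs to some
gap of $w$, say the $i$th. Thus $\vec g(n,w)\geq\vec e_i$. Take any permutation
with a prefix $w'\sim w$ whose $i$th gap contains a letter $x'$. By
\eqref{eq:gap} we have $w'x'\sim wx$, so $w'_1\dotsm w'_{t-1}x'$ is a copy of
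the same pattern, wherever $x'$ stands after $w'$. Hence $\vec e_i$ is a gap
vector.
\end{proof}

\begin{theorem}[Baxter and Pudwell \cite{BP}]\label{thm:main}
A finite set $B$ of consecutive and quasi-consecutive patterns has a finite
enumeration scheme in which every reversibly deletable set is $\emptyset$ or
$\{1\}$. One such scheme is
\begin{equation}\label{eq:E}
 E=\{(p,\emptyset,\emptyset):|p|<m\}\cup\{(p,G_p,\{1\}):|p|=m\},
\end{equation}
where $G_p$ is the set of gap vectors for $p$ of norm at most $1$.
\end{theorem}

\begin{proof}
The set $E$ is finite, and it satisfies (a)--(c) because every permutation of
length at most $m$ has a triple. It remains to check that $\{1\}$ is reversibly
deletable when $|p|=m$. Suppose that $w\sim p$ satisfies the criterion for no
vector of $G_p$, and let $\pi\in\Sn_n$ be any permutation with prefix $w$. By
Lemma~\ref{lem:copy}, no forbidden copy in $\pi$ uses $\pi_1$. The copies which
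do not use $\pi_1$ correspond exactly to the copies in $d_1(\pi)$, since $d_1$
changes neither the relative order nor the adjacencies of
$\pi_2,\dotsc,\pi_n$. So $\pi$ avoids $B$ if and only if $d_1(\pi)$ does, and
the bijection \eqref{eq:d1} restricts as required.
\end{proof}

The scheme has depth $m$ and gap norm at most $1$. For a single pattern of
length $t$, the depth is $t$ in the consecutive case and $t-1$ in the
quasi-consecutive case, which recovers Propositions~9 and~12 of \cite{BP}. For a
general nonempty $B$, it is at most the length of the longest pattern, the depth
used in the proof of their Theorem~15.

\section{Applications}\label{sec:apps}

\subsection{Writing the Scheme Down}

The proof never had to list the gap vectors, but the ones it uses are easy to
find. For $p\in\Sn_m$, keep $\vec0$ if $p$ has a forbidden copy through its
first letter, and keep $\vec e_i$ if the child of $p$ ending in $i$ has one.
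These are gap vectors, by Lemma~\ref{lem:copy} applied to $p$ or to that child.
They include every vector produced in the proof of the lemma, so they may serve
as $G_p$ in \eqref{eq:E}. Thus each $G_p$ is found by inspecting $m+2$
permutations.

For example, let $B=\{23\dash1,\,321\}$, so that $m=3$. Retaining only minimal
vectors gives
\[
 G_{123}=G_{132}=\{\langle1,0,0,0\rangle\},\qquad
 G_{231}=G_{321}=\{\vec0\},\qquad
 G_{213}=G_{312}=\emptyset.
\]

\subsection{Longer Tails}

After their theorem, Baxter and Pudwell sketch schemes for sets such as
$\{12\dash3\dash4,\,12\dash4\dash3\}$, in which one block is followed by a
dashed tail taken in every order. Such a set is a partially ordered pattern in
the sense of Kitaev \cite{K}. The proof above extends to any finite union of
these sets.

\begin{proposition}\label{prop:tails}
Let $m\geq1$ and $\ell\geq0$, and let $B$ be a set of patterns
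$\sigma_1\dotsm\sigma_b\dash\sigma_{b+1}\dash\dotsb\dash\sigma_t$ with
$1\leq b\leq m$ and $0\leq t-b\leq\ell$. Suppose that $B$ is closed under
permuting the letters after the first block. Then \eqref{eq:E} is a scheme for
$B$ when $G_p$ is the set of gap vectors for $p$ of norm at most $\ell$.
\end{proposition}

\begin{proof}
It suffices to prove Lemma~\ref{lem:copy} with norm $\ell$ in place of $1$,
since the proof of Theorem~\ref{thm:main} then applies unchanged. Let $C$ be a
forbidden copy through $\pi_1$, and let $v_i$ count its letters in the $i$th gap
of $w$. Then $\vec v\leq\vec g(n,w)$. The first block $\pi_1\dotsm\pi_b$ of $C$
lies inside $w$, so $\vec v$ has norm at most $\ell$.

Take any permutation with a prefix $w'\sim w$ whose spacing vector is at least
$\vec v$. Form a subsequence $C'$ from the letters of $w'$ in the positions
which $C$ occupies in $w$, together with $v_i$ letters from the $i$th gap of
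$w'$ for each $i$. By \eqref{eq:gap}, each chosen letter $w'_j$ has the same
rank in $C'$ as $w_j$ has in $C$. So $\red(C')$ and $\red(C)$ have the same
length and the same first $b$ letters. The first $b$ letters of $C'$ are
adjacent, and the closure hypothesis therefore makes $C'$ a forbidden copy.
Hence $\vec v$ is a gap vector.
\end{proof}

\section{Conclusions and Future Directions}\label{sec:end}

Theorem~\ref{thm:main} holds because a forbidden copy through the first letter
survives when the letters after the prefix are rearranged or added to. This can
fail for a pattern with two dashed letters in its tail, and the closure
hypothesis of Proposition~\ref{prop:tails} cannot simply be dropped.

For instance, take $B=\{1\dash2\dash3\}$ and $n=k+2$, and let $w$ be the word of
length $k$ consisting of $1$ followed by $k+2,k+1,\dotsc,4$. Both $w32$ and
$d_1(w23)$ avoid $B$, but $w23$ does not. So $w$ satisfies no gap vector
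criterion, and $\{1\}$ is not reversibly deletable for $\red(w)$. For
$k=1,2,\dotsc$ these prefix patterns form a chain of children starting from
$\epsilon$. By (a) and (b), every scheme for $B$ which uses only $\emptyset$ and
$\{1\}$ is infinite. It would be interesting to characterize the sets of
vincular patterns for which deleting the first letter is enough.

\end{document}
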